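\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\ot{\otimes}
\def\ra{\overline}
\def\id{\mathrm{id}}
\def\HC{\mathrm{HC}}
\def\HH{\mathrm{HH}}
\def\H{\mathrm{H}}
\def\a{\mathbf{a}}
\def\p{\mathbf{p}}
\def\q{\mathbf{q}}
\def\rr{\mathbf{r}}
\def\bmu{\boldsymbol{\mu}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cl#1{{\langle #1\rangle}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\title[Absolute cyclic homology of monogenic extensions]{The absolute cyclic homology of
noncommutative monogenic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct small complexes for the absolute Hochschild, cyclic, negative and periodic homologies
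of $K[x;\alpha,\delta]/\cl{f}$, for an arbitrary algebra $K$ and an arbitrary monic two-sided
polynomial $f$. We use them to compute the homology of the rank~$1$ Hopf algebras of Krop--Radford
type over any field and any group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a commutative ring and $K$ a $k$-algebra. We say that a $k$-algebra $A\supseteq K$ is a
monogenic extension of $K$ if it has a left $K$-basis $1,x,\dots,x^{n-1}$, with $n\ge2$ and
$xK\subseteq K+Kx$. Such an algebra is the quotient of an Ore extension $K[x;\alpha,\delta]$ by a
polynomial $f=x^n+\lambda_1x^{n-1}+\dots+\lambda_n$. For $K=k$, a small mixed complex for $A$ was
found in \cite{Bach}. Carboni, Guccione and Guccione \cite{C-G-G}, using the resolution of
\cite{F-G-G}, extended it to noncommutative $K$, assuming that $\delta=0$,
$\alpha(\lambda_i)=\lambda_i$ and $\lambda_i\lambda=\alpha^i(\lambda)\lambda_i$ for $\lambda\in K$.
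Their complex gives the homology of $A$ relative to $K$, and hence the absolute homology when $K$ is
separable. This suffices for the rank~$1$ Hopf algebras of characteristic zero \cite{K-R}. It does
not suffice for those of positive characteristic \cite{S}, where $K$ need not be separable and
$\delta$ need not vanish.

Here we remove the separability of $K$ and the assumptions on $\delta$ and $f$. Put $\ra K=K/k$ and
$$
X_r=\bigoplus_{i+s=r}\ra K^{\ot s}\ot A .
$$
Our main result (Theorems~\ref{YS}, \ref{main} and~\ref{char0}) is the following.
\begin{enumerate}
\item For every monogenic extension, $X$ has a structure $(d,D_1,D_2,\dots)$ of mixed complex up to
homotopy, which gives the absolute Hochschild, cyclic, negative and periodic homologies of $A$.

\item If $\mathbb Q\subseteq k$, then, with no further hypothesis, this structure is isomorphic to a
genuine mixed complex $(X,d,D)$.

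\item For any $k$, if $\lambda_1-\alpha(\lambda_1)\in k$, then the operators are given by closed
formulas and $D_j=0$ for $j>2n-3$. If moreover $\lambda_1,\dots,\lambda_{n-2}\in k$, then
$(X,d,D_1)$ is a mixed complex.
\end{enumerate}
We actually work relative to a subalgebra $K_0$ of $K$. The choice $K_0=K$ gives the main theorem of
\cite{C-G-G}, now for all $\delta$ and $f$. The last case of~(3) includes all the Hopf algebras of
\cite{S}. We do not know whether~(2) holds over every ring. However, over every ring and for every
$f$, Theorem~\ref{Y} gives a larger explicit mixed complex for $A$.

The closest earlier results on the absolute theory are the mixed complexes for smash products
\cite{Z-H} and for Brzezi\'nski's crossed products \cite{C-G-G-V}. The second one applies to $A$, but
it has $(n-1)^i$ copies of $\ra K^{\ot s}\ot A$ in bidegree $(i,s)$, where $X$ has one. Resolutions
for truncated Ore extensions are built in \cite{M}. Our method combines several known ideas.
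Theorem~\ref{shamash} is the construction of Shamash and Eisenbud \cite{E}, applied to the bar
resolution. Proposition~\ref{cartan} is a twisted form of the Cartan homotopy formula \cite{Ge}.
Theorem~\ref{Y} is modelled on the description of a commutative hypersurface $R/\cl f$ through the
curved algebra $(R[t],tf)$; see \cite{B-W}. The complex in Proposition~\ref{ore} comes from
\cite{G-G}, and its comparison maps are of twisted Alexander--Whitney and Eilenberg--Zilber type;
compare \cite{S-W}.

The plan is as follows. Section~1 fixes the notation. Section~2 contains two reductions of the
Hochschild complex: from $A$ to the Ore extension, and from the Ore extension to $K$. In Section~3 we
carry the Connes operator through both and prove the main result. We then obtain explicit
computations, among them the homology of rank~$1$ Hopf algebras in terms of free loop spaces.

\section{Preliminaries}

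\subsection{Monogenic extensions}
Let $\alpha$ be a $k$-algebra endomorphism of $K$ and $\delta$ a $k$-linear $\alpha$-derivation. Let
$R=K[x;\alpha,\delta]$, so that $x\lambda=\alpha(\lambda)x+\delta(\lambda)$. Let
$f=\sum_{i=0}^n\lambda_ix^{n-i}$, with $\lambda_0=1$ and $n\ge 2$, be such that $Rf$ is a two-sided
ideal, and put $A=R/Rf$. Division by $f$ gives a decomposition of $K$-bimodules
\begin{equation}\label{div}
R=R_{<n}\oplus Rf,
\end{equation}
where $R_{<n}$ consists of the polynomials of degree less than $n$. Right multiplication by $f$ is
injective, so the rule $fa=\sigma(a)f$ defines an endomorphism $\sigma$ of $R$, and $\sigma(f)=f$.
Comparing the highest coefficients we get
$$
\sigma|_K=\alpha^n\quad\text{and}\quad\sigma(x)=x+\lambda_1-\alpha(\lambda_1).
$$
We fix a subalgebra $K_0\subseteq K$ stable under $\alpha$ and $\delta$, and put
$R_0=K_0[x;\alpha,\delta]$. Unadorned tensor products are over $K_0$, and $\ra R=R/K_0$,
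$\ra K=K/K_0$. The absolute theory is the case $K_0=k1$. No flatness over $k$ or $K_0$ is assumed. At
times we will use the condition
\begin{equation}\tag{$*$}\label{star}
\lambda_1-\alpha(\lambda_1)\in K_0 .
\end{equation}

\subsection{Twisted Hochschild complexes}
For an $R$-bimodule $M$, let $C(R,M)$ be the normalized Hochschild complex relative to $K_0$. We
write $[\a]c=[a_1|\cdots|a_r]c$ for the class of $c\ot a_1\ot\cdots\ot a_r$. Thus
\begin{multline*}
b([\a]c)=[a_2|\cdots|a_r]ca_1+\sum_{i=1}^{r-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_r]c\\
+(-1)^r[a_1|\cdots|a_{r-1}]a_rc .
\end{multline*}
We call the $a_i$ the entries and $c$ the coefficient. Bold letters denote words, possibly empty, and
$|\a|$ is the length of $\a$. Endomorphisms act on words letter by letter, and on chains they act on
the entries and on the coefficient.

Let $\tau$ be an endomorphism of $R$ preserving $K_0$, and let $M_\tau$ be $M$ with the right action
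twisted by $\tau$. On $C(R,R_\tau)$ put
$$
B([\a]c)=\sum_{\a=\p\q}(-1)^{(|\p|+1)|\q|}\,[\q|c|\tau\p]1 .
$$
Then
\begin{equation}\label{para}
B^2=0\quad\text{and}\quad bB+Bb=\tau-\id
\end{equation}
(see \cite{G-J}). Indeed, the inner faces in $bB$ cancel $Bb$ and the outer faces telescope. For
$\tau=\id$ we get the canonical mixed complex $C(R)$. The same notation is used for other algebras.

\subsection{Mixed complexes}
Let $u$ be a variable of degree $-2$. An \emph{$\infty$-mixed complex} is a nonnegatively graded
module $X$ together with an operator
$$
\partial=d+uD_1+u^2D_2+\cdots
$$
of degree $-1$ on $X[[u]]$, such that $\partial^2=0$. It is a mixed complex when $D_j=0$ for $j>1$.
Its Hochschild, cyclic, negative and periodic homologies are the homologies of $(X,d)$,
$X((u))/uX[[u]]$, $X[[u]]$ and $X((u))$. A morphism is a chain map $g_0+ug_1+\cdots$. If $g_0$ is a
quasi-isomorphism, then the morphism induces isomorphisms in the four theories, as one sees by
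filtering by powers of $u$. Two complexes connected by a chain of such morphisms are called
\emph{equivalent}. We write $X[j]$ for $X$ with its degrees raised by $j$.

\subsection{The perturbation lemma}
A special deformation retract of $(X,d)$ onto $(X',d')$ consists of chain maps $\phi\colon X'\to X$
and $\psi\colon X\to X'$ and a map $h$ of degree $1$ on $X$, such that
$$
\psi\phi=\id,\quad \phi\psi-\id=dh+hd,\quad h\phi=0,\quad\psi h=0,\quad hh=0 .
$$
We use the following case of the perturbation lemma \cite{C}.

\begin{teo}\label{pert}
Let $\Delta=\sum_{j\ge0}u^j\Delta_j$ be such that $(X,d+\Delta)$ is an $\infty$-mixed complex and
$\Delta_0h$ is locally nilpotent. Then $X'$, with $d'+\sum_{j\ge0}\psi(\Delta h)^j\Delta\phi$, is an
$\infty$-mixed complex equivalent to $(X,d+\Delta)$.
\end{teo}

\section{Hochschild homology of $A$}

\subsection{Quotients by a normal element}\label{normal}
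In this subsection $R\supseteq K_0$ may be any algebra, with an element $f$ and an endomorphism
$\sigma$ such that
$$
\sigma(K_0)\subseteq K_0,\quad\sigma(f)=f\quad\text{and}\quad fa=\sigma(a)f\ \text{ for all }a\in R.
$$
We put $A=R/Rf$. We call $f$ \emph{regular} if the map $R_\sigma\to R$, $c\mapsto cf$, is a split
monomorphism of $K_0$-bimodules. By \eqref{div}, this holds for monogenic extensions.

Let $C^m=C(R,R_{\sigma^m})$. For $m\ge1$ define $e,L\colon C^m\to C^{m-1}$ by
$$
e([\a]c)=[\a]cf\quad\text{and}\quad L([\a]c)=\sum_{\a=\p\q}(-1)^{|\p|}\,[\sigma\p|f|\q]c ,
$$
and let $e$ and $L$ be zero on $C^0$. They are well defined because $f\lambda=\sigma(\lambda)f$ for
$\lambda\in K_0$. Note that $e$ is induced by an $R$-bimodule map
$R_{\sigma^m}\to R_{\sigma^{m-1}}$.

\begin{lem}\label{L}
We have $L^2=0$ and $bL+Lb=(\id-\sigma)e$.
\end{lem}

\begin{proof}
Each term $[\sigma^2\p|f|\sigma\q|f|\rr]c$ occurs twice in $L^2([\a]c)$, with opposite signs. In
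$bL([\a]c)$, the faces that multiply $f$ by a neighbouring entry cancel in pairs, since
$fa=\sigma(a)f$. The faces that do not involve $f$ cancel $Lb([\a]c)$. What remains is
$[\a]cf-[\sigma\a]fc$, and $fc=\sigma(c)f$.
\end{proof}

Consequently $b+L$ is a differential on $\bigoplus_{m\ge0}C(R,A_{\sigma^m})[2m]$.

\begin{teo}\label{shamash}
If $f$ is regular, then the map
$$
\Bigl(\bigoplus_{m\ge0}C(R,A_{\sigma^m})[2m],\,b+L\Bigr)\longrightarrow C(A,A),
$$
which is the canonical one for $m=0$ and is zero for $m>0$, is a quasi-isomorphism.
\end{teo}

\begin{proof}
For an $R$-$K_0$-bimodule $M$, let $P^m(M)=A_{\sigma^m}\ot\ra R^{\ot*}\ot M$, with the bar
differential $b'$. The formula for $L$ defines $A$-bimodule maps $P^m(A)\to P^{m-1}(A)$. Since $f$
acts as zero on $A$, the proof of Lemma~\ref{L} shows that $P=\bigoplus_mP^m(A)[2m]$ is a complex
under $b'+L$. It consists of $A$-bimodules that are projective relative to $K_0$, and it maps to the
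bar resolution of $A$ through the summand $m=0$. Applying $A\ot_{A^e}-$ to this map gives the map in
the statement. By the comparison theorem it suffices to prove that $P\to A$ is a homotopy
equivalence of complexes of $K_0$-bimodules. For this it is enough that it become a
quasi-isomorphism under each functor $F=\mathrm{Hom}_{K_0^e}(T,-)$.

By regularity, the sequence
$$
0\to P^m(R_\sigma)\to P^m(R)\to P^m(A)\to0
$$
splits in each degree as a sequence of $K_0$-bimodules. The usual contraction shows that its first
two terms are homotopy equivalent to $A_{\sigma^{m+1}}$ and $A_{\sigma^m}$. The induced map between
these is multiplication by $f$, which is zero. Hence the homology of $FP^m(A)$ is $F(A_{\sigma^m})$
in degree $0$, is $F(A_{\sigma^{m+1}})$ in degree $1$, and vanishes in the other degrees. The two
identifications are induced by $a\mapsto a[\;]1$ and $a\mapsto a[f]1$. Since $L(a[\;]1)=a[f]1$, the
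map $L$ sends $\H_0(FP^{m+1}(A))$ isomorphically onto $\H_1(FP^m(A))$. So, in the spectral sequence
of the filtration by $m$, only $\H_0(FP^0(A))=F(A)$ survives.
\end{proof}

\subsection{A retraction for Ore extensions}
We return to $R=K[x;\alpha,\delta]$. Since $R=K\ot R_0$, we have $R/R_0\cong\ra K\ot R_0$. Therefore
$$
T_s:=(R/R_0)^{\ot_{R_0}s}\cong\ra K^{\ot s}\ot R_0 .
$$
Let $\pi\colon\ra R^{\ot s}\to T_s$ be the canonical map. It kills every tensor with an entry in
$R_0$. For a word $\bmu=\mu_1\cdots\mu_s$ in $K$, the left action of $x$ on $T_s$ is
$x\triangleright[\bmu]=[\alpha\bmu]x+[\delta\bmu]$, where
$$
[\delta\bmu]=\sum_i\,[\alpha\mu_1|\cdots|\alpha\mu_{i-1}|\delta\mu_i|\mu_{i+1}|\cdots|\mu_s].
$$
We also put
$$
x*[\bmu]=\sum_{\bmu=\p\q}(-1)^{|\p|}[\alpha\p|x|\q].
$$
In the formulas below, the $R_0$-factor of an element of $T_s$ is always moved to the coefficient
on its right.

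For an $R$-bimodule $M$ let $C^S(M)=C(K,M)\oplus C(K,M_\alpha)[1]$. We write the elements of the
second summand as $[\bmu]c\,dx$, and call them $dx$-terms. The differential is $b$ on the first
summand, and
$$
b([\bmu]c\,dx)=[\bmu]cx-(x\triangleright[\bmu])c-b([\bmu]c)\,dx .
$$

\begin{prop}\label{ore}
There is a special deformation retract of $C(R,M)$ onto $C^S(M)$, natural in $M$, given by
\begin{align*}
&\phi([\bmu]c)=[\bmu]c,\qquad\phi([\bmu]c\,dx)=(x*[\bmu])c,\qquad\psi([\;]c)=[\;]c,\\
&\psi([\mu x^j|\q]c)=\pi[\mu x^j|\q]\,c+\sum_{i+l=j-1}(x^l\triangleright\pi[\q])\,c\mu x^i\,dx,\\
&h([\a]c)=\sum_{\a=\p(\mu x^j)\q}\ \sum_{i+l=j-1}(-1)^{|\p|}
\bigl[\p\,|\,\mu x^i\,|\,x*(x^l\triangleright\pi[\q])\bigr]c .
\end{align*}
Here $\mu\in K$, and the entries of $\a$ are monomials. If \eqref{star} holds and $M=R_{\sigma^m}$,
then $\sigma$ commutes with $\phi$, $\psi$ and $h$.
\end{prop}

\begin{proof}
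We construct maps $\phi',\psi',h'$ for the bar resolution $\mathbb B=R\ot\ra R^{\ot*}\ot R$, and then
apply $M\ot_{R^e}-$.

Let $\Omega=R\ot\ra R$ be the bimodule of differentials $a\,da'$. In positive degrees $\mathbb B$ is,
up to sign, the bar resolution of the right $R$-module $\Omega$ relative to $K_0$. Passing to the bar
resolution relative to $R_0$, we get a quotient complex $\psi'\colon\mathbb B\to\mathbb X$, with
$$
\mathbb X_0=R\ot R\quad\text{and}\quad
\mathbb X_r=\Omega\ot_{R_0}T_{r-1}\ot_{R_0}R\quad(r\ge1).
$$
The map of $R$-$R_0$-bimodules
$$
(R\ot\ra K\ot R_0)\oplus(R_\alpha\ot R_0)\longrightarrow\Omega,
$$
sending $a\ot\mu\ot a'$ to $a\,d\mu\,a'$ and $a\ot a'$ to $a\,dx\,a'$, is bijective. To write down
its inverse, let $\theta\colon R_0\to R_\alpha\ot R_0$ be the derivation with $\theta(K_0)=0$ and
$\theta(x)=1\ot1$, so that $\theta(x^j)=\sum_{i+l=j-1}x^i\ot x^l$. The inverse is then the left
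$R$-linear map $d(\mu a')\mapsto 1\ot\mu\ot a'+\mu\theta(a')$. It follows that
$$
\mathbb X_r=(R\ot\ra K^{\ot r}\ot R)\oplus(R_\alpha\ot\ra K^{\ot r-1}\ot R),
$$
and that $\psi'$ induces the stated map $\psi$.

Let $\phi'$ send the generators of these two summands to $[\bmu]$ and $x*[\bmu]$. Only the first term
of $x*[\bmu]$ survives under $\psi'$, so $\psi'\phi'=\id$. The relation
$x\mu=\alpha(\mu)x+\delta(\mu)$ gives
$$
b'(x*[\bmu])=x[\bmu]-[\alpha\bmu]x-[\delta\bmu]-x*b'[\bmu],
$$
where $x*(\nu[\bmu]a)=\alpha(\nu)(x*[\bmu])a$ for $\nu\in K$. So the image of $\phi'$ is a
subcomplex. Hence $\phi'$ is a chain map, and $\mathbb X$ induces the stated differential on
$C^S(M)$.

Let $\varsigma(a[\a]a')=[a|\a]a'$ be the usual contraction of $\mathbb B$. The recursion
$$
h'_0=0,\qquad h'[\a]=\varsigma(\phi'\psi'-\id-h'b')[\a]
$$
defines a bimodule map with $b'h'+h'b'=\phi'\psi'-\id$. As $\varsigma$ kills the tensors with left
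coefficient $1$, the recursion reduces to
$h'[\a]=\varsigma\phi'\psi'[\a]-\varsigma(a_1h'[a_2|\cdots|a_r])$. This gives the formula for $h$.

Each term in the image of $h$ has an entry $x$ which is not the first one, so $\psi h=0$. A summand
of $h([\a]c)$ vanishes if its distinguished entry $\mu x^j$ lies in $K$, or equals $x$, or is followed
at some place by an entry $x$. This gives $h\phi=0$ and $hh=0$.

Under \eqref{star}, $\sigma$ preserves $K_0$, $K$ and $R_0$, and fixes $x$ modulo $K_0$. It also
commutes with $\alpha$ on $K$. So it descends to $\mathbb X$, where it acts letter by letter and
fixes $dx$, and it commutes with $\phi'$. By the recursion it commutes with $h'$.
\end{proof}

\section{Cyclic homology of $A$}

We begin in the generality of Subsection~\ref{normal}. Define $E\colon C^m\to C^{m-1}$ by
$$
E([\a]c)=\sum_{\a=\p\q\rr}(-1)^{|\p|+(|\p|+|\q|)|\rr|}\,[\rr|c|\sigma^m\p|f|\sigma^{m-1}\q]1
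$$
for $m\ge1$, and by zero for $m=0$. On $C^m$ put $N=\id+\sigma+\dots+\sigma^{m-1}$. Let
$$
\cC=\bigoplus_{m\ge0}C^m[2m],\qquad\nabla=b+L+uB,\qquad\Theta=e+u(E-N).
$$
All these operators commute with $\sigma$.

\begin{prop}\label{cartan}
We have $\nabla^2=(\id-\sigma)\Theta$ and $\nabla\Theta=\Theta\nabla$.
\end{prop}

\begin{proof}
In $BL([\a]c)$ and in $LB([\a]c)$, the terms where $f$ precedes $c$ are the
$[\sigma\q|f|\rr|c|\sigma^m\p]1$, with $\a=\p\q\rr$. Their signs have the respective exponents
$$
|\p|+|\q|+(|\p|+1)(|\q|+|\rr|+1)\quad\text{and}\quad|\q|+(|\p|+1)(|\q|+|\rr|),
$$
so they cancel. The other terms of $BL$ add up to $E$, and those of $LB$ add up to $-\sigma E$. Thus
$BL+LB=(\id-\sigma)E$. With \eqref{para} and Lemma~\ref{L}, this gives the first equality.

Since $\nabla$ commutes with $\nabla^2$, we obtain $(\id-\sigma)(\nabla\Theta-\Theta\nabla)=0$. To
cancel $\id-\sigma$ we pass to a universal example. Given $[a_1|\cdots|a_r]a_0$, let
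$$
\hat R=k\langle z_{ij}:0\le i\le r,\ j\ge0\rangle[\hat f;\hat\sigma],
\qquad\hat\sigma(z_{ij})=z_{i,j+1},\quad\hat\sigma(\hat f)=\hat f,
$$
with base algebra $k$. The map $z_{ij}\mapsto\sigma^j(a_i)$, $\hat f\mapsto f$ is compatible with all
the operators. So it suffices to treat $[z_{10}|\cdots|z_{r0}]z_{00}$. The span of the monomial
tensors containing some $z_{ij}$ is stable under the operators. On these tensors $\hat\sigma$ is
injective and strictly raises the sum of the indices $j$. Hence $\id-\hat\sigma$ is injective on
their span.
\end{proof}

Let $\cD=(\cC/C^0)[-1]$. Since $\Theta$ vanishes on $C^0$, Proposition~\ref{cartan} shows that
$$
Y(R,f)=\cC\oplus\cD,\qquad\partial=\begin{pmatrix}\nabla&\Theta\\ \sigma-\id&-\nabla\end{pmatrix},
$$
is a mixed complex.

\begin{teo}\label{Y}
If $f$ is regular, then the composition $Y(R,f)\to C^0\to C(A)$ is a quasi-isomorphism of mixed
complexes.
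\end{teo}

\begin{proof}
Apart from $b+uB$ on $C^0$, the components of $\partial$ with values in $C^0$ are $L$, $e$ and $uE$.
Their images vanish in $C(A)$, so we have a morphism of mixed complexes. At $u=0$ it factors through
the surjection of $Y(R,f)$ onto $\cC/e\cD$, which is the complex of Theorem~\ref{shamash}. The kernel
of this surjection is $e\cD\oplus\cD$, and it is acyclic because $e$ is injective on $\cD$.
\end{proof}

From now on $A$ is a monogenic extension. Let $Y^S=\cC^S\oplus\cD^S$ be obtained from $Y(R,f)$ by
replacing each $C^m$ with $C^S(R_{\sigma^m})$.

\begin{teo}\label{YS}
The module $Y^S$ is an $\infty$-mixed complex equivalent to $C(A)$, with a differential of the form
$\left(\begin{smallmatrix}\nabla^S&e+u\Xi\\ *&*\end{smallmatrix}\right)$. If \eqref{star} holds, then
it is a mixed complex, with differential
$$
\begin{pmatrix}\nabla^S&e+u\Xi\\ \sigma-\id&-\nabla^S\end{pmatrix},
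$$
where
$$
\nabla^S=b+\psi L\phi+u\,\psi B(\id+hL)\phi\quad\text{and}\quad\Xi=\psi E(\id+hL)\phi-N .
$$
\end{teo}

\begin{proof}
Give $Y(R,f)$ the differential $b\oplus(-b)$, and retract it onto $Y^S$ by Proposition~\ref{ore},
with homotopy $h\oplus(-h)$. The rest of $\partial$ is a perturbation. Its constant term strictly
lowers the shifts $2m$ and $2m-1$, so Theorem~\ref{pert} applies. The new differential is
$b\oplus(-b)$ plus a signed sum of words
$$
\psi\,\ell_t\,h\cdots h\,\ell_1\,\phi,\qquad\text{with }\ell_i\in\{L,\ uB,\ uE,\ e,\ \sigma-\id,\ uN\}.
$$
By naturality $e$ commutes with $\phi$, $\psi$ and $h$. By the side conditions, a word containing $e$
vanishes unless $t=1$. This proves the first assertion.

Assume \eqref{star}. The same argument now applies to $\sigma-\id$ and $N$, so it remains to consider
words in $L$, $uB$ and $uE$. Let $G^q$ be the span of the chains with at least $q$ entries in $R_0$.
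Then $\psi(G^2)=0$, and $L$, $B$ and $E$ preserve $G^q$, since $\sigma(R_0)\subseteq R_0$. Moreover
$$
h(G^q)\subseteq G^{q+1}.
$$
Indeed, in a nonzero summand of $h([\a]c)$ the word $\q$ has no entry in $R_0$, the word $\p$ is
unchanged, $\mu x^i$ lies in $R_0$ if $\mu$ lies in $K_0$, and a new entry $x$ appears. Hence the
words with $t\ge3$ vanish.

Let $t=2$. Each term in the image of $Lh$ has an entry in $R_0$ which is not the first one, so
$\psi Lh=0$. If $\ell_1$ is $uB$ or $uE$, then the terms in its image have coefficient $1$. After
applying $h$ they lie in $G^1$ and have their coefficient in $R_0$. A second $B$ or $E$ turns this
coefficient into an entry, and so gives an element of $G^2$. Thus the only words of length two that
remain are $u\psi BhL\phi$ and $u\psi EhL\phi$. The two signs that they acquire on $\cD$ from $-h$
and $-L$ cancel.
\end{proof}

Put $\nu(2m)=mn$ and $\nu(2m+1)=mn+1$, and let
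$$
X_r=\bigoplus_{i+s=r}C_s\bigl(K,A_{\alpha^{\nu(i)}}\bigr).
$$
This is the cokernel of $e\colon\cD^S\to\cC^S$, the odd values of $i$ corresponding to the
$dx$-terms. The decomposition \eqref{div}, applied to the coefficients, gives three maps: the
projection $\rho\colon\cC^S\to X$, its section $\iota$ with coefficients in $R_{<n}$, and the map
$\eta\colon\cC^S\to\cD^S$ that takes the quotient of the division by $f$ and raises $m$ by one.

\begin{teo}\label{main}
The module $X$, with
\begin{equation}\label{formula}
d+uD_1+u^2D_2+\cdots=\sum_{j\ge0}\rho\,(-u\,\Xi\,\eta)^j\,\nabla^S\iota ,
\end{equation}
is an $\infty$-mixed complex equivalent to $C(A)$. Moreover, if \eqref{star} holds, then:
\begin{enumerate}
\item $D_j=0$ for $j>2n-3$.
\item If $\lambda_1,\dots,\lambda_{n-2}\in K_0$, then $(X,d,D_1)$ is a mixed complex, with
\begin{align*}
d&=\rho(b+\psi L\phi)\iota,\\
D_1&=\rho\bigl(\psi B(\id+hL)\phi-\Xi\,\eta\,(b+\psi L\phi)\bigr)\iota .
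\end{align*}
\end{enumerate}
\end{teo}

\begin{proof}
Extend $\rho$ and $\eta$ by zero on $\cD^S$. We have $\eta e=\id$ on $\cD^S$ and
$e\eta=\id-\iota\rho$ on $\cC^S$. So $(\iota,\rho,-\eta)$ is a special deformation retract of
$(Y^S,e)$ onto $(X,0)$. Let $\Delta$ be the rest of the differential of $Y^S$. Its constant term
preserves $\cD^S$, so $(\Delta_0\eta)^2=0$ and Theorem~\ref{pert} applies. Only the components of
$\Delta$ with values in $\cC^S$ contribute, and we obtain \eqref{formula}.

Assume \eqref{star}. Say that an element of $Y^S$ has \emph{height} at most $t$ if it is a sum of
terms $[\bmu]c$ and $[\bmu]c\,dx$ with $\deg c\le t$. Write $f=f_0+f_1$, where $f_0\in R_0$,
$\deg f_1\le g$ and $1\le g\le n-1$. We can always take $g=n-1$, and in case~(2) we can take $g=1$.
The maps $\phi,\psi,h,\sigma,B$ do not raise the total degree in $x$, where $dx$ is counted with
degree one. Recall also that $\psi$ kills the chains with an entry in $R_0$ beyond the first, and
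that it sends $G^1$ to $dx$-terms. Therefore:
\begin{itemize}
\item $b+\psi L\phi$ raises the height by at most $n-1$, and $\psi B\phi$ does not raise it.

\item In $\psi E\phi$ the inserted $f$ is never the first entry, so it can be replaced by $f_1$. Thus
$\psi E\phi-N$ raises the height by at most $g$. It sends $dx$-terms to $dx$-terms.

\item In $\psi BhL\phi$ and $\psi EhL\phi$, the map $h$ creates an entry in $R_0$. So these operators
kill the $dx$-terms, their values are $dx$-terms, and each inserted $f$ can be replaced by $f_1$.
They raise the height by at most $g-1$ and $2g-1$, respectively.

\item $\eta$ lowers the height by $n$, and kills the elements of height less than $n$.
\end{itemize}
Hence the constant term of $\nabla^S\iota$ has values of height at most $2n-2$, and its linear term
has values of height at most $n+g-2$. If $g=1$, then $\eta$ kills the linear term. It also kills
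$\Xi\eta$ applied to the constant term, since this has height at most $n-1$. This proves~(2).

Now let $g=n-1$. Each application of $\Xi\eta$ lowers the height by at least one, except for at most
one application, which creates a $dx$ and raises it by at most $n-3$. Starting from height $t$, after
$j$ applications the height is at most $t-j+n-2$, and a further application is zero unless this is at
least $n$. So at most $t-1$ applications are nonzero. Taking $t=2n-2$ and $t=2n-3$ we get~(1).
\end{proof}

\begin{rem}\label{relative}
If $K_0=K$, then \eqref{star} and the hypothesis of~(2) are automatic, and only $s=0$ occurs. So we
get a mixed complex with $X_i=A_{\alpha^{\nu(i)}}/[A_{\alpha^{\nu(i)}},K]$, for every $\delta$ and
$f$. For $c\in R_{<n}$ put
\begin{align*}
\tilde d_{2m+1}(c)&=c\,\sigma^m(x)-xc,\\
\tilde d_{2m}(c)&=\sum_{j=1}^n\sum_{i+l=j-1}x^lc\,\sigma^{m-1}(\lambda_{n-j}x^i),
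\end{align*}
with $\tilde d_0=0$. Then, modulo $f$, we have $d=\tilde d$, $D_1=N\eta\tilde d$ in odd degrees, and
$$
D_1(\mu x^j)=\sum_{i+l=j-1}x^l\sigma^m(\mu x^i)+N\eta\tilde d(\mu x^j)\quad\text{in degree }2m .
$$
Under the assumptions of \cite{C-G-G}, these are the formulas of Theorems~2.1 and~3.3 of that paper.
\end{rem}

Next we write out the case $\delta=0$, $f=x^n+z$, with $z\in K$. Here $\sigma(x)=x$, $\alpha(z)=z$
and $z\lambda=\alpha^n(\lambda)z$ for $\lambda\in K$. Put $C(w)=C(K,K_{\alpha^w})$ and
$N_w=\id+\alpha+\dots+\alpha^{w-1}$. For $y=[\bmu]\mu'\in C(mn+j)$, let $yx^j$ and $yx^{j-1}dx$ denote
the elements $[\bmu]\mu'x^j$ and $[\bmu]\mu'x^{j-1}dx$ of $C^S(R_{\sigma^m})$. In this way
$$
X=\bigoplus_{w\ge0}C(w)\bigl[2\lfloor w/n\rfloor\bigr]\ \oplus\
\bigoplus_{w\ge1}C(w)\bigl[2\lfloor(w-1)/n\rfloor+1\bigr].
$$
Define $L_z,e_z,E_z\colon C(w)\to C(w-n)$ by the formulas for $L,e,E$, with
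$f,\sigma,\sigma^m,\sigma^{m-1}$ replaced by $z,\alpha^n,\alpha^w,\alpha^{w-n}$. They are zero if
$w<n$. Put $\nabla_z=b+L_z+uB$, and on $C(mn)$ put
$\Theta_z=e_z+u\bigl(E_z-\sum_{i<m}\alpha^{in}\bigr)$.

\begin{prop}\label{pure}
In this case the mixed complex $X$ is the direct sum of $n$ subcomplexes, indexed by $w$ modulo $n$.
Its differential is
$$
\begin{pmatrix}\nabla_z&(\alpha-\id)\Theta_z\\ N_n&-\nabla_z\end{pmatrix}\quad\text{if }n\mid w,
$$
where the components with values in the absent second copy of $C(0)$ are omitted, and
$$
\begin{pmatrix}\nabla_z&\id-\alpha\\ uN_w-N_n(e_z+uE_z)&-\nabla_z\end{pmatrix}\quad\text{if }n\nmid w .
$$
\end{prop}

\begin{proof}
The words containing $hL\phi$ contribute nothing. Indeed, $f$ can be replaced by $z$ in them, and $h$
kills the chains whose entries lie in $K\cup\{x\}$. For $y\in C(mn+j)$, the formulas for $\phi$ and
$\psi$ give
\begin{align*}
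\nabla^S(yx^j)&=(\nabla_zy)x^j+(N_ny)x^{n+j-1}dx+u(\alpha^{mn}N_jy)x^{j-1}dx,\\
\nabla^S(yx^{j-1}dx)&=(y-\alpha y)x^j-(\nabla_zy)x^{j-1}dx .
\end{align*}
The term with $N_n$ lies in $C^S(R_{\sigma^{m-1}})$. It and the terms with $L_z$ are absent if $m=0$.
In the same way, $\Xi$ acts on $yx^0$ and on $yx^{j-1}dx$ by applying $E_z-\sum_{i<m}\alpha^{in}$ to
$y$. Finally, $\rho$ replaces a factor $x^n$ by $-z$, and $\eta$ deletes it. Substitute in
\eqref{formula}, and use that $N_n\sum_{i<m}\alpha^{in}+\alpha^{mn}N_j=N_{mn+j}$.
\end{proof}

In characteristic zero the higher operators can always be removed. The proof uses the periodic
contractibility of a graded algebra in positive weights, as in \cite{Go}, followed by a Birkhoff
factorization.

\begin{teo}\label{char0}
Let $A$ be any monogenic extension. Assume that $\mathbb Q\subseteq k$ and $\delta(K_0)=0$; the
second condition is automatic in the absolute case. Then the $\infty$-mixed complex of
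Theorem~\ref{main} is isomorphic to a mixed complex $(X,d,D)$ with the same $d$. The operator $D$ is
conjugate to the Connes operator that Proposition~\ref{pure} gives for $A'=K[x;\alpha]/\cl{x^n}$.
\end{teo}

\begin{proof}
As $\delta(K_0)=0$, the $K_0$-bimodule $R$ is graded by the powers of $x$. Define the \emph{weight}
of a monomial chain in the $m$-th summand to be $mn$ plus its total degree in $x$ and $dx$. The
modules $Y(R,f)$, $Y^S$ and $X$ are graded by weight, and they are the same for $A$ and for $A'$.
Each of the maps $b,B,L,e,E,\sigma,\phi,\psi,h,\iota,\rho,\eta$ is the sum of the corresponding map
for $A'$, which preserves the weight, and a map that strictly lowers it. So the differential of $X$
is $\partial=\partial'+\tau$, where $\partial'=d'+uD'$ is that of $A'$ and $\tau$ strictly lowers the
weight.

By Proposition~\ref{pure} with $z=0$, in each weight $w\ge1$ we have
$$
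\partial'=\begin{pmatrix}b+uB&P\\ Q&-b-uB\end{pmatrix}.
$$
Up to a factor $u$ in one of them, $P$ and $Q$ are polynomials in $\alpha$ with product
$\id-\alpha^w$. These two polynomials are coprime over $\mathbb Q$. So there are homogeneous $P',Q'$
in $\mathbb Q[\alpha,u^{-1}]$ with $PP'+QQ'=\id$. Let
$\kappa=\left(\begin{smallmatrix}0&Q'\\ P'&0\end{smallmatrix}\right)$ in weight $w\ge1$, and
$\kappa=0$ in weight $0$. Then $\partial'\kappa+\kappa\partial'=\id$ in positive weights. Put
$g=\id+\tau\kappa$. In positive weights $g=\partial\kappa+\kappa\partial'$, and in weight $0$ we have
$g=\id$ and $\tau=0$. Hence
$$
\partial g=g\partial'.
$$

We now work on the part of $X$ of weight at most $t$, where the weight-lowering operators form a
nilpotent ring. The construction is compatible with increasing $t$. For a Laurent series $v$ in $u$,
let $v_{\le0}$ be the sum of its terms with nonpositive exponent. Define
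$$
y_0=\id,\qquad y_{i+1}=-(\tau\kappa\,y_i)_{\le0},\qquad y=\sum_iy_i .
$$
The sum is finite, and $y$ and $y^{-1}$ are polynomials in $u^{-1}$. Since
$y=\id-(\tau\kappa y)_{\le0}$, the operator $g_+=gy$ is a power series in $u$ with constant term
$\id$. We have
$$
g_+^{-1}\partial g_+=y^{-1}\partial'y .
$$
The left side is a power series in $u$ with constant term $d$. The right side has no power of $u$
higher than the first. So both sides equal $d+uD$, where $D$ is the conjugate of $D'$ by the constant
term of $y$. The required isomorphism is $g_+$.
\end{proof}

\subsection{Explicit computations}
In the rest of the paper $k$ is a field, $K_0=k$, $\delta=0$ and $f=x^n+z$. We assume that $n\ne0$ in
$k$ and that $\alpha$ is diagonalizable. As in \cite[Theorem~2.2]{C-G-G}, we also assume that there
is a central $\breve\lambda\in K$ such that $\alpha^n(\breve\lambda)=\breve\lambda$ and
$\breve\lambda-\alpha^i(\breve\lambda)$ is invertible for $0<i<n$. This last hypothesis already
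forces $f$ to have the form $x^n+z$ in the setting of \cite{C-G-G}, since there
$\lambda_i(\breve\lambda-\alpha^i(\breve\lambda))=0$.

A superscript $\omega$ denotes the eigenspace of $\alpha$ with eigenvalue $\omega$. Let $U$ be the
set of $n$-th roots of unity in $k$ other than $1$. The mixed complex $Y(K,z)$ is formed with the
endomorphism $\alpha^n$.

\begin{teo}\label{eigen}
The mixed complex $C(A)$ is equivalent to
$$
\bigoplus_{\omega\notin U}C(K)^\omega\ \oplus\ \bigoplus_{\omega\in U}Y(K,z)^\omega .
$$
\end{teo}

\begin{proof}
On $C(w)$, the map $[\bmu]c\mapsto\sum_{\bmu=\p\q}(-1)^{|\p|}[\p|\breve\lambda|\q]c$ is a
nullhomotopy for right multiplication of the coefficient by
$\alpha^w(\breve\lambda)-\breve\lambda$. The computation is that of Lemma~\ref{L}. So $C(w)$ is
acyclic if $n\nmid w$. Filtering by the shifts, we see that the corresponding summands in
Proposition~\ref{pure} are acyclic.

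Decompose the remaining summand into eigenspaces. If $\omega\notin U$, then $N_n$ acts as a nonzero
scalar. The quotient by the subcomplex $C(0)^\omega=C(K)^\omega$ is then filtered by cones of
isomorphisms, and so it is acyclic. If $\omega\in U$, then $N_n$ and $\alpha^n-\id$ act as zero, and
$\alpha-\id$ acts as a nonzero scalar. Rescaling the second copies, we obtain $Y(K,z)^\omega$.
\end{proof}

By \eqref{para}, $C(mn)^\omega$ is a mixed complex when $\omega\in U$. Its homologies are twisted
Hochschild and cyclic homologies of $K$.

\begin{coro}\label{explicit}
The following facts hold.
\begin{enumerate}
\item If right multiplication by $z$ is injective on $K$, then
$$
\HC_*(A)=\bigoplus_{\omega\notin U}\HC_*(K)^\omega\oplus\bigoplus_{\omega\in U}\HC_*(K/Kz)^\omega,
$$
and similarly for $\HH_*$.

\item If $z=0$, then, writing $V=C(mn)^\omega$ and summing over $m\ge1$ and $\omega\in U$,
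\begin{align*}
\HH_r(A)=\HH_r(K)&\oplus\bigoplus_{m,\omega}\bigl(\HH_{r-2m+1}(V)\oplus\HH_{r-2m}(V)\bigr),\\
\HC_r(A)=\HC_r(K)&\oplus\bigoplus_{m\ne0\text{ in }k,\ \omega}\HH_{r-2m+1}(V)\\
&\oplus\bigoplus_{m=0\text{ in }k,\ \omega}\bigl(\HC_{r-2m+1}(V)\oplus\HC_{r-2m}(V)\bigr).
\end{align*}
\end{enumerate}
\end{coro}

\begin{proof}
Item~(1) follows from Theorems~\ref{eigen} and~\ref{Y}. In case~(2), $Y(K,0)^\omega$ is the direct
sum of $C(K)^\omega$ and the complexes $V[2m]\oplus V[2m-1]$, in which the two copies of $V$ are
linked only by $-mu$. If $m=0$ in $k$, this link is zero. Otherwise it is surjective on
$V((u))/uV[[u]]$, with kernel $V$.
\end{proof}

\subsection{Cyclic homology of rank~$1$ Hopf algebras}
Over an algebraically closed field of characteristic $p$, Scherotzke \cite{S} showed that the finite
dimensional pointed Hopf algebras of rank~$1$ generated by the first term of the coradical filtration
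are of three types. Each of them is a monogenic extension of a group algebra, with
$\lambda_1,\dots,\lambda_{n-1}\in k$. So Theorem~\ref{main}(2) gives a mixed complex for all of them.
We now compute its homology for the first type, which is also the one that occurs in characteristic
zero \cite{K-R}. We do not obtain closed formulas for the other two types.

Let $k$ be any field, $G$ any group and $\chi\colon G\to k^\times$ a character. Let $g_1$ be a central
element of $G$ such that $\chi(g_1)$ has order $n\ge2$. For $\xi\in k$, put
$$
A=kG[x;\alpha]/\cl{x^n-\xi(g_1^n-1)},\qquad\text{where }\alpha(g)=\chi(g)g .
$$
If $\xi\ne0$ and $\chi^n\ne1$, then the ideal contains $g_1^n-1$ (see \cite[\S2.2]{C-G-G}), and we
can replace $G$ by $G/\cl{g_1^n}$ and $\xi$ by $0$. So we may assume that $\chi^n=1$ or $\xi=0$. The
hypotheses of the previous subsection then hold, with $\breve\lambda=g_1$.

Let $\Gamma$ be a topological group such that $\chi$ is defined on $\pi_0\Gamma$. The components of
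the free loop space of $B\Gamma$ are indexed by the conjugacy classes of $\pi_0\Gamma$. We let
$\cL_\omega B\Gamma$ be the union of those on which $\chi$ takes the value $\omega$.

\begin{teo}\label{hopf}
The following facts hold.
\begin{enumerate}
\item Assume that $\chi^n=1$. Put $t=g_1^n$ if $\xi\ne0$ and $t=1$ if $\xi=0$, and let
$\Gamma=(G\times\mathbb R)/\cl{(t,1)}$. Then
\begin{align*}
\HH_*(A)&=\H_*(\cL_1BG;k)\oplus\bigoplus_{\omega\in U}\H_*(\cL_\omega B\Gamma;k),\\
\HC_*(A)&=\H^{S^1}_*(\cL_1BG;k)\oplus\bigoplus_{\omega\in U}\H^{S^1}_*(\cL_\omega B\Gamma;k).
\end{align*}

\item Assume that $\xi=0$. Then the homology of $A$ is given by Corollary~\ref{explicit}(2), with
$$
\HH_*(V)=\H_*(\cL_\omega BG;\chi^{mn}),\qquad\HC_*(V)=\H_*^{S^1}(\cL_\omega BG;\chi^{mn}).
$$
Here $\chi^{mn}$ denotes the local system on which $g$ acts from the right by $\chi(g)^{mn}$.
\end{enumerate}
\end{teo}

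\begin{proof}
We use the theorem of Goodwillie \cite{Go} and Burghelea--Fiedorowicz \cite{B-F}. For a simplicial
group $\Gamma_\bullet$, it identifies the Hochschild and cyclic homologies of $k\Gamma_\bullet$ with
the ordinary and $S^1$-equivariant homologies of the free loop space of $B|\Gamma_\bullet|$,
compatibly with the decomposition into components.

(1) Multiplying $z$ by a nonzero scalar does not change $Y(kG,z)$ up to isomorphism, as one sees by
rescaling the summands. By Theorem~\ref{eigen}, it remains to identify $Y(kG,t-1)$. Let
$\mathcal E_q=\mathbb Z^{q+1}$ be the standard contractible simplicial abelian group, which contains
$\mathbb Z$ as its diagonal. Put
$$
G_q=G\times\mathcal E_q,\qquad t_q=(t,(1,\dots,1)),\qquad\Gamma_q=G_q/\cl{t_q}.
$$
We have maps of simplicial mixed complexes, compatible with the eigenspaces,
$$
Y(kG,t-1)\longleftarrow Y(kG_\bullet,t_\bullet-1)\longrightarrow C(k\Gamma_\bullet).
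$$
The left one is a weak equivalence of simplicial vector spaces in each degree, by the K\"unneth
formula. The element $t_q$ is central of infinite order, so $t_q-1$ is regular. By Theorem~\ref{Y},
the right one is a quasi-isomorphism for each $q$. Hence both become quasi-isomorphisms after
totalization. The homomorphism $|\mathcal E_\bullet|\to\mathbb R$ that is affine on simplices and is
the identity on the vertices induces a weak equivalence $|\Gamma_\bullet|\to\Gamma$. The formulas
follow.

(2) By its definition, $V=C(mn)^\omega$ is the normalized chain complex, with coefficients in
$\chi^{mn}$, of the part of the cyclic bar construction of $G$ formed by the tuples whose product has
character $\omega$. The cyclic operator acts on these chains with the right order because
$\omega^n=1$. This cyclic set is a model for $\cL_\omega BG$. The result follows from the comparison
of cyclic sets with $S^1$-spaces in \cite{Go,B-F}, taken with local coefficients.
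\end{proof}

\begin{ex}
Let $G$ be finite abelian, $\chi^n=1$ and $\operatorname{char}k=p>0$. Put $\ra G=G/\cl t$, and let $a$
and $\bar a$ be the $p$-ranks of $G$ and $\ra G$. Then $\Gamma\cong\ra G\times S^1$, and the free loop
space of $B\Gamma$ is homotopy equivalent to $\Gamma\times B\Gamma$. Hence
$$
\sum_{r\ge0}\dim\HH_r(A)\,T^r=\frac{|G|}{n(1-T)^a}+\frac{(n-1)\,|\ra G|}{n(1-T)^{\bar a+1}} .
$$
For instance, if $G=\cl{g_1}$ has order $np$ and $\xi\ne0$, then $\dim\HH_r(A)=p+n-1$ for all $r$. By
\cite[Corollary~2.7]{C-G-G}, the groups relative to $kG$ have dimension $n-1$ for $r>0$. So the
relative theory does not give the absolute one in this case.
\end{ex}

\end{document}
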